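# Noise thresholds for the coexistence of asynchronous and clustered states in inhibitory spiking networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Feld, Hartmann and Torcini found, in simulations and truncated neural mass models, that Gaussian noise makes an inhibitory network of quadratic integrate-and-fire (QIF) neurons bistable between asynchronous firing and a two-cluster rhythm. This coexistence is proved here for the untruncated mean-field equation, for strong inhibition and weak Lorentzian heterogeneity of width $\Delta$. The asynchronous state loses stability at a noise amplitude $\sigma_H\propto\sqrt\Delta$, given in closed form. A nonlinearly stable oscillation, in which half of the population fires per cycle, exists from a threshold $\sigma_{SN}\propto\Delta$, given by quadratures, up to amplitudes of order $\sqrt\Delta$. Below $\sigma_{SN}$, all Lorentzian initial conditions in a prescribed compact set relax to the asynchronous state. The clusters arise from a 2:1 resonance between the collective oscillation and the single-neuron firing. For the published parameters the formulas give $\sigma_H\simeq0.0242$, $\sigma_{SN}\simeq0.0035$ and a frequency of 50 Hz, against the reported $0.0243$, $0.004$ and 50.8 Hz.

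## 1. Introduction

Inhibitory populations are a main source of fast rhythms in the brain. They often oscillate by splitting into groups that fire in turn [1], and noise has a strong influence on this clustering [2].

For QIF neurons with Lorentzian heterogeneity and no noise, an exact two-dimensional neural mass model describes the population [3]. Gaussian noise destroys this reduction. It is usually treated by truncating a hierarchy of circular cumulants [4,5] or pseudo-cumulants [6].

Feld, Hartmann and Torcini [7] combined such truncations with large simulations of a globally coupled inhibitory network. They observed that asynchronous firing becomes unstable at a noise amplitude $\sigma_H$, while a two-cluster $\gamma$-oscillation persists down to a much smaller amplitude $\sigma_{SN}$. Both values were obtained numerically.

Related studies of sparse networks compute spectra and amplitude equations numerically with many modes [8,9], and recent work on correlated noise again uses a cumulant expansion [10]. Periodic solutions have been constructed rigorously for other mean-field neuron models [11,12]. To our knowledge, there is no proof of the coexistence found in [7], and no formula for its lower edge.

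In this paper we provide both, without any closure. We use a Möbius frame of the kind introduced by Watanabe and Strogatz [13], used perturbatively in [14], and extended to Lorentzian disorder and QIF neurons in [15,16]. Averaging and capture into resonance are classical ideas [17]. The new ingredients are the identification of the resonance, a monotonicity property of the collective frequency, and estimates on the full hierarchy that hold uniformly from $\sigma\sim\Delta$ to $\sigma\sim\sqrt\Delta$.

Section 2 introduces the model and the indicators that determine the thresholds, and states the result. Section 3 treats the asynchronous state. The clustered state is constructed in Subsection 4.1 and shown to be stable in Subsection 4.2. Subsection 4.3 deals with noise below $\sigma_{SN}$, and Subsection 4.4 compares the formulas with [7]. Section 5 gives a summary, and two lemmas are proved in the Appendices.

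## 2. Models and indicators

### 2.1 Network model

The membrane potentials obey

$$\dot V_i=V_i^2+\eta_i+J_i\,r(t)+\sqrt2\,\sigma\,\xi_i(t),\tag{1}$$

with a spike and a reset from $+\infty$ to $-\infty$. Here $r$ is the population firing rate and the $\xi_i$ are independent Gaussian white noises. The $\eta_i$ and $J_i$ are independent Lorentzian variables with medians $\eta_0>0$, $J_0<0$ and half-widths $\Delta_\eta$, $\Delta_J$.

The mean-field equation for the population-averaged density is

$$\partial_tP+\partial_V\big[(V^2+\eta_0+J_0r)P\big]=\sigma^2\partial_V^2P-(\Delta_\eta+\Delta_Jr)|\partial_V|P,\qquad r=\lim_{|V|\to\infty}V^2P,\tag{2}$$

where $|\partial_V|$ is the Fourier multiplier $|k|$. This is the equation for the characteristic function in [6,7], of which the neural mass models are truncations. All our results concern (2).

Let $r_*$ be the positive root of $\pi^2r^2=\eta_0+J_0r$, and put $a_*=\pi r_*$. The dimensionless parameters are

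$$g=\frac{|J_0|}{2\pi a_*},\qquad \varepsilon=\frac{\Delta_\eta+r_*\Delta_J}{a_*^2},\qquad \nu=\frac{\Delta_\eta}{\Delta_\eta+r_*\Delta_J},\qquad \kappa=\frac{\sigma^2}{a_*^3\,\varepsilon}.\tag{3}$$

Strong inhibition will mean $g>3$, that is, $J_0^2>36\pi^2\eta_0/7$.

### 2.2 Mean-field dynamics in a moving frame

Measure potentials in units of $a_*$ and time in units of $1/a_*$. Let the *frame* $w=v+ia$, with $a>0$, solve

$$\dot w=w^2+1+2g-2g\pi r+i\Gamma,\qquad \Gamma=\varepsilon\,[\nu+(1-\nu)\pi r].\tag{4}$$

Define $\zeta=(V-w)/(V-\bar w)$ and $z_n=\int\zeta^nP\,dV$ for $n\ge1$. The Lorentzian of centre $v$ and half-width $a$ corresponds to $z=0$. In general

$$\pi r=a(1+m),\qquad m=m(z)=2\,\mathrm{Re}\sum_nz_n.$$

On bounded functions holomorphic in the upper half-plane, $-|\partial_V|$ acts as $i\partial_V$. The heterogeneity therefore adds $i\Gamma$ to the drift. Along this complex drift $\dot\zeta=2ia\zeta-(\Gamma/a)\zeta(1-\zeta)$, while $\partial_V\zeta=(1-\zeta)^2/(2ia)$.

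With the convention $z_0=0$, introduce

$$(\mathsf Nz)_n=nz_n,\qquad(\mathsf Kz)_n=n(z_n-z_{n+1}),\qquad(\mathsf Tz)_n=\tfrac n2(2z_n-z_{n-1}-z_{n+1}).$$

The normalization of $P$ then enters through the source $f=(e_1-e_2)/2$, where the $e_n$ are the unit sequences. Finally set $u=\sqrt a$, $p=v/u$ and $d\theta=a\,dt$. Equations (2) and (4) become

$$\begin{aligned}u'&=p+\tfrac12\varepsilon\gamma u,\qquad p'=-U_u-\frac{2gm}{u}-\tfrac12\varepsilon\gamma p,\\ z'&=\mathcal Lz+\varepsilon\kappa\beta f,\qquad \mathcal L=2i\mathsf N-\varepsilon\gamma\mathsf K-\varepsilon\kappa\beta\mathsf T^2,\end{aligned}\tag{5}$$

where primes on dynamical variables denote $d/d\theta$, and

$$U=\frac{u^2}2+\frac{1+2g}{2u^2}+2g\ln u,\qquad\beta=a^{-3},\qquad\gamma=\frac\nu{a^2}+\frac{(1-\nu)(1+m)}a.$$

At fixed $m$, the planar vector field in (5) has divergence exactly $-\varepsilon d$, with

$$d=-a\,\partial_a\gamma=\frac{2\nu}{a^2}+\frac{(1-\nu)(1+m)}a>0.\tag{6}$$

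We use the spaces $H^s$ with norms $\|z\|_s^2=\sum n^{2s}|z_n|^2$. The letters $c$ and $C$ denote positive constants.

**Lemma 1** (Appendix A). *Let $s\ge0$, and let $z$ be finitely supported, with $z_n=0$ for $n<n_0$. Then*

$$\mathrm{Re}\langle\mathsf Kz,z\rangle_s\ge\tfrac12\|z\|_s^2,\qquad\mathrm{Re}\langle\mathsf T^2z,z\rangle_s\ge-\frac{C_s}{n_0}\,\mathrm{Re}\langle\mathsf Kz,z\rangle_s.$$

Hence, for $\gamma\ge c$, $\beta\le C$ and $s\le5$,

$$\mathrm{Re}\langle\mathcal Lz,z\rangle_s\le-\tfrac14\varepsilon\gamma\|z\|_s^2\qquad\text{whenever }\kappa/n_0\text{ is small}.\tag{7}$$

These bounds survive Galerkin truncation. They give local existence for (5) in $H^3$ and, by estimating differences in $H^1$, uniqueness. They also justify the energy estimates below.

*Stable* will mean nonlinearly exponentially stable, with asymptotic phase for a periodic solution, in the $H^3$ norm of the density of the angle $2\arctan V$. Our reference solutions lie in $H^5$, so their stability in (5) implies stability in (2): one starts the perturbed density with the reference frame.

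Instability of a stationary state also transfers. Its frame is a sink of (4) at fixed $r$, since $v=-\Gamma/2a<0$. If the density stayed close to the stationary one, so would $w$ and $z$.

We shall repeatedly use the standard *elimination of non-resonant terms*. Suppose that a linear system rotates several planes at distinct non-negative frequencies, and that the non-zero frequencies and their differences are at least $\omega_{\min}$. Add a perturbation of size $\varepsilon\ll\omega_{\min}$. Then a change of variables $\mathrm{Id}+O(\varepsilon/\omega_{\min})$ removes the couplings between planes, up to $O(\varepsilon^2/\omega_{\min})$. It also reduces the block of each rotating plane to a rotation plus a growth rate equal to half its trace.

### 2.3 Indicators and thresholds

For $\varepsilon=0$ and $z=0$, system (5) describes a particle in the potential $U$, whose only critical point is the minimum $u=1$. Let $(I,\psi)$ be action-angle variables, with $\psi=0$ where $u$ is smallest, and let $\omega(I)$ be the frequency. In one degree of freedom, $\sqrt I e^{i\psi}$ is an analytic chart at the centre [18], and it depends analytically on $g$.

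**Lemma 2** (Appendix B). *For every $g>0$, $\omega_I<0$ on $[0,\infty)$. The frequency decreases from $\omega(0)=2\sqrt{1+g}$ to $\omega(\infty)=2$.*

In this limit the phase $\arg\zeta$ of each neuron rotates at frequency 2. For $g>3$ there is thus a unique resonant orbit $I_*$, defined by $\omega(I_*)=4$. On it the firing rate has one burst per cycle, and the two halves of the population fire in alternate bursts.

With $h=g\ln a$ and $Q=v/2$, the planar equations read

$$I'=-mh_\psi-\varepsilon\gamma Q_\psi,\qquad\psi'=\omega+mh_I+\varepsilon\gamma Q_I.\tag{8}$$

Let $\langle\cdot\rangle$ denote the average over one period. On the unperturbed orbits, with $m=0$, we define

$$h_1=\langle h\cos\psi\rangle,\quad\beta_1=\langle\beta\cos\psi\rangle,\quad\bar\gamma=\langle\gamma\rangle,\quad\alpha=\langle\gamma Q_\psi\rangle=\frac1\omega\Big\langle\frac{d\,v^2}a\Big\rangle,\quad S=\frac{4\alpha\bar\gamma}{|h_1|\beta_1}.\tag{9}$$

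The second form of $\alpha$ follows by integration by parts, since $a_\psi=2v/\omega$.

The function $a$ is even in $\psi$ and increases on $(0,\pi)$, so $h_1<0<\beta_1$. Near the centre, $u=1-\sqrt{2I/\omega(0)}\cos\psi+O(I)$. It follows that $h_1/\sqrt I$, $\beta_1/\sqrt I$, $\alpha/I$ and $S$ are smooth and non-zero on $[0,\infty)$.

In the original units the two thresholds are

$$\sigma_H^2=\frac{\pi r_*}9\,(g-3)\,(2\Delta_\eta+r_*\Delta_J),\qquad\sigma_{SN}=\sqrt{\frac{S(I_*)}{\pi r_*}}\;(\Delta_\eta+r_*\Delta_J).\tag{10}$$

They correspond to $\kappa=\kappa_H:=(1+\nu)(g-3)/9$ and to $\kappa=\varepsilon S(I_*)$.

**Theorem.** *Fix $g_{\max}>3$ and $\nu\in[0,1]$. There is $\kappa_0>0$ with the following property. Let $g\in(3,g_{\max}]$, let $\delta\in(0,\frac12)$, and let $\mathcal K$ be a compact subset of the upper half-plane. Then, for all sufficiently small $\varepsilon>0$:*

*(a) For $\sigma\le\sigma_H/\delta$ there is a stationary (asynchronous) state within $O(\varepsilon)$ of the Lorentzian $w=i$. If $\sqrt{1+g}$ is not an integer, this state is stable for $\sigma\le(1-\delta)\sigma_H$ and unstable for $\sigma\ge(1+\delta)\sigma_H$.*

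*(b) For $(1+\delta)\sigma_{SN}\le\sigma\le(\kappa_0a_*^3\varepsilon)^{1/2}$ there is a stable, non-constant periodic (clustered) state. Over one period, $\int r\,dt=\frac12+O(\varepsilon)$. Its orbit tends to the resonant orbit $I_*$ as $\kappa\to0$.*

*(c) For $\sigma\le(1-\delta)\sigma_{SN}$, every solution that starts from a Lorentzian with $w\in\mathcal K$ converges exponentially to the asynchronous state. So does every solution that keeps $w\in\mathcal K$ and $|m|\le\frac12$ for all positive times.*

The two states therefore coexist on an interval of noise amplitudes whose endpoints have a ratio of order $\varepsilon^{-1/2}$. Since $\kappa_0$ does not depend on $g$, we have $\kappa_H<\kappa_0$ on an interval $3<g<g_1$. There the theorem covers the whole window between $\sigma_{SN}$ and $\sigma_H$, up to the margin $\delta$, and the clustered state persists beyond $\sigma_H$.

## 3. Stability analysis of the asynchronous state

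This section proves part (a). Here $\kappa$ is bounded but need not be small.

### 3.1 Stationary solution

Take $\gamma$ and $\beta$ constant and close to 1. Choose $n_0\ge3$ so that (7) holds on the *tail* $n\ge n_0$.

The low modes $n<n_0$ feed other modes through finitely many non-resonant entries of $\mathcal L$, which we eliminate. The transformation differs from the identity by a finite matrix, and $\mathsf K,\mathsf T$ are banded. The errors are therefore bounded operators of size $O(\varepsilon^2)$.

At order $\varepsilon$ the tail now receives no input, and it acts boundedly on the low modes. Their diagonal entries are $2in-\varepsilon(n\gamma+\frac32\kappa\beta n^2)$. Thus $|\text{low}|^2+C\|\text{tail}\|_5^2$ decays at rate $c\varepsilon$ for large $C$, and $\|\mathcal L^{-1}\|\le C/\varepsilon$ on $H^5$.

For $|m|\le\sqrt\varepsilon$, the implicit function theorem gives a zero $(u,p)=(1,0)+O(|m|+\varepsilon)$ of the planar field. Put $z=-\varepsilon\kappa\beta\mathcal L^{-1}f$. The approximation $-\varepsilon\kappa\beta(2i\mathsf N)^{-1}f$ leaves a residual $O(\varepsilon^2\kappa)$, so $\|z\|_5=O(\varepsilon\kappa)$. The continuous map $m\mapsto m(z)$ therefore has a fixed point. We obtain a stationary state with

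$$(u_*,p_*)=(1,0)+O(\varepsilon),\qquad\|z_*\|_5=O(\varepsilon\kappa).\tag{11}$$

Its density is positive because $z_*$ is small.

### 3.2 Noise-induced instability

Let $(\delta u,\delta p,y)$ be a perturbation of (11). At $\varepsilon=0$ it satisfies

$$\delta u''+4(1+g)\,\delta u=-2g\,m(y),\qquad y_n'=2iny_n.$$

Since $\sqrt{1+g}$ is not an integer, the forced response is the bounded map

$$\Lambda y=-g\,\mathrm{Re}\sum_n\frac{(1,\,2in)\,y_n}{1+g-n^2}.$$

Set $X=(\delta u,\delta p)-\Lambda y$. Using $\delta\beta=-6\,\delta u+O(\varepsilon)\delta u$ and (11), we find

$$\begin{aligned}y'&=\mathcal Ly-6\varepsilon\kappa\,(X+\Lambda y)_1\,f,\\ X'&=A_*X+6\varepsilon\kappa\,X_1\,\Lambda f+O(\varepsilon)\|y\|_3,\end{aligned}$$

up to bounded terms of size $O(\varepsilon^2)$. Here $A_*$ is the planar Jacobian. By (6), its trace is $-\varepsilon(1+\nu)+O(\varepsilon^2)$.

The frequencies $2\sqrt{1+g},2,4,\dots$ are distinct, so we can repeat the elimination of Subsection 3.1, counting $X$ among the low modes. We have $(\Lambda f)_1=3/[2(g-3)]$. The half-traces, divided by $\varepsilon$, are:

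| Mode | Growth rate divided by $\varepsilon$ |
|---|---|
| $X$ | $-\dfrac{1+\nu}2+\dfrac{9\kappa}{2(g-3)}$ |
| $y_1$ | $-1$ |
| $y_2$ | $-2-6\kappa-\dfrac{3g\kappa}{2(g-3)}$ |
| $y_n$, $3\le n<n_0$ | $-n-\frac32\kappa n^2$ |

Only the first rate can be positive, and it changes sign at $\kappa_H$.

Below threshold, $|\text{low}|^2+C\|\text{tail}\|_3^2$ decays exponentially. Above threshold, the form $|X|^2-\sum_{n<n_0}|y_n|^2-C\|\text{tail}\|_3^2$ has a positive definite derivative.

Both statements hold for the nonlinear system near the stationary state. The only unbounded nonlinear terms change the coefficients $\gamma,\beta$ in the tail block, and (7) still applies there. All other nonlinear terms are quadratically small in $\mathbb R^2\times H^3$. Lyapunov's stability and instability theorems give part (a). ∎

## 4. The clustering transition

Noise shifts the resonance slightly, and the shift matters when $g$ is close to 3. Put $\varsigma=-\beta_1\,\partial_Ih_1/(2\bar\gamma)$. This function is smooth on $[0,\infty)$, with $\varsigma(0)>0$.

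By Lemma 2 we can fix $I_{\max}$ such that $\omega(I_{\max})\le3$ for all $g\in[3,g_{\max}]$. For small $\kappa$, the equation

$$\omega(I_0)+\kappa\,\varsigma(I_0)=4\tag{12}$$

has a unique root in $(0,I_{\max})$. This root is comparable to $g-3+\kappa$, and $I_0=I_*+O(\kappa)$. We write $\varrho=\sqrt{I_0}$.

**Proposition.** *Given $g_{\max}$, $M$ and $\delta$, there is $\kappa_1>0$ such that (5) has a stable clustered solution whenever*

$$3<g\le g_{\max},\qquad0<\kappa\le\kappa_1,\qquad0<\varepsilon\le M\kappa\varrho,\qquad\varepsilon S(I_0)\le(1-\delta)\kappa.\tag{13}$$

This implies part (b), with $\kappa_0$ equal to the value of $\kappa_1$ for $M=1$ and $\delta=\frac12$. Indeed, for fixed $g>3$, $\varrho$ is bounded below. Conditions (13) with those constants then hold for $L\varepsilon\le\kappa\le\kappa_0$, if $L=L(g)$ is large. In the remaining range, $(1+\delta)^2S(I_*)\varepsilon\le\kappa\le L\varepsilon$, they hold for small $\varepsilon$ with other constants.

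In Subsections 4.1 and 4.2, all constants depend only on $g_{\max}$, $M$ and $\delta$. Define $\chi_0\in(0,\pi/4)$ by

$$\sin2\chi_0=\varepsilon S(I_0)/\kappa,$$

and put $\lambda=\sqrt\kappa/\varrho$, $\mu=\sqrt\kappa\,\varrho$ and $\hat\varepsilon=\varepsilon/(\kappa\varrho)$. Since $c\kappa\le\varrho^2\le C$,

$$\lambda,\ \hat\varepsilon=O(1),\qquad\chi_0=O(\varrho),\qquad\mu,\ \ \varepsilon/\mu,\ \ \varepsilon/\varrho^2,\ \ \lambda\chi_0=O(\sqrt\kappa).\tag{14}$$

We rescale as follows:

$$I=I_0(1+j),\quad h=\varrho\hat h,\quad Q=\varrho\hat Q,\quad\beta=1+\varrho\hat\beta,\quad z=\kappa\varrho\hat z,\quad\hat m=m(\hat z).$$

For $|j|\le\frac12$, the functions $\hat h,\hat Q,\hat\beta$ and $(\gamma|_{m=0}-1)/\varrho$ are uniformly bounded, together with their derivatives. The system becomes

$$\begin{aligned}j'&=-\kappa\mathcal F,&\mathcal F&=\hat m\hat h_\psi+\hat\varepsilon\gamma\hat Q_\psi,\\ \psi'&=\omega+\kappa\mathcal G,&\mathcal G&=\hat m\hat h_j+\hat\varepsilon\gamma\hat Q_j,\\ \hat z'&=\mathcal L\hat z+\varepsilon(\varrho^{-1}+\hat\beta)f.\end{aligned}\tag{15}$$

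### 4.1 Existence of the clustered state

We look for a solution that is $2\pi$-periodic in $\tau=\Omega\theta$, of the form

$$j=\bar j+\tilde j(\tau),\qquad\psi=\tau+\tilde\psi(\tau),\qquad\Omega=4+\varepsilon x,\qquad x=2\bar\gamma\tan\chi.$$

The functions $\tilde j,\tilde\psi$ have zero mean. The indicators (9) are evaluated at $\bar I=I_0(1+\bar j)$, and $\hat h_1=h_1/\varrho$, $\hat\beta_1=\beta_1/\varrho$.

We apply Schauder's theorem on the convex set

$$\sup|\tilde j|,\ \sup|\tilde\psi|,\ \sup|m|\le\sqrt\kappa,\qquad|\bar j|\le C_1\sqrt\kappa,\qquad|\chi-\chi_0|\le C_2\sqrt\kappa,$$

where $\tilde j,\tilde\psi,m$ are continuous and periodic. The function $m$ is used only as the argument of $\gamma$.

**The modes.** For such data the $\hat z$-equation is linear. By (7) it has a unique periodic solution, and the periodic solution operator has norm at most $C/\varepsilon$ in $H^5$. We claim that

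$$\hat z=b\,e^{i\tau}e_2+O(\sqrt\kappa)\ \text{ in }H^5,\qquad b=-\frac{\hat\beta_1}{2(2\bar\gamma+ix)}=-\frac{\hat\beta_1}{4\bar\gamma}\,e^{-i\chi}\cos\chi.\tag{16}$$

Inserting $be^{i\tau}e_2$ leaves the residual

$$\frac\varepsilon\varrho f+\varepsilon\Big[\hat\beta f-ixbe^{i\tau}e_2-\gamma be^{i\tau}(2e_2-e_1)\Big]+O(\varepsilon\sqrt\kappa),$$

with $\hat\beta,\gamma$ evaluated at $(\bar I,\tau)$ and $m=0$. The displayed terms involve only components 1 and 2. On these, the kernel of $4\partial_\tau-2i\mathsf N$ is spanned by $e^{i\tau}e_2$, and the coefficient of that harmonic vanishes by the choice of $b$.

A corrector of size $O(\varepsilon/\varrho)=O(\kappa)$ therefore removes the displayed terms. The residual is then $O(\varepsilon\sqrt\kappa)$, which proves (16). The new function $m$ is $\kappa\varrho\,m(\hat z)=O(\kappa)$.

**The oscillating parts.** Evaluate $\mathcal F$ and $\mathcal G$ with $\hat m=m(\hat z)$. The new $\tilde j$ is the zero-mean primitive of $-\kappa(\mathcal F-\langle\mathcal F\rangle)/\Omega$. The new $\tilde\psi$ is defined in the same way from $\omega+\kappa\mathcal G$, using the new $\tilde j$ in $\omega$. Both are $O(\kappa)$.

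**The mean parts.** It remains to impose $\langle\mathcal F\rangle=0$ and $\langle\omega+\kappa\mathcal G\rangle=\Omega$. By (16), and since $Q$ is odd in $\psi$,

$$\langle\mathcal F\rangle=2\hat h_1\,\mathrm{Im}\,b+\frac{\varepsilon\alpha}{\kappa\varrho^2}+O(\sqrt\kappa),\qquad\langle\mathcal G\rangle=\varsigma\cos^2\chi+O(\sqrt\kappa).$$

Divide the first condition by $-|\hat h_1|\hat\beta_1/(4\bar\gamma)$ and the second by $\varrho^2$. Using (14), they become $E_1=E_2=0$, where

$$E_1=\sin2\chi-\frac\varepsilon\kappa S(\bar I)+O(\sqrt\kappa),\qquad E_2=\frac{\omega(\bar I)+\kappa\varsigma(\bar I)-4}{\varrho^2}+O(\sqrt\kappa).\tag{17}$$

For small $\kappa$, the error constants do not depend on $C_1$ or $C_2$.

By Lemma 2 and (12), $E_2$ has the sign of $-\bar j$ on the faces $|\bar j|=C_1\sqrt\kappa$, if $C_1$ is large. Also $\cos2\chi_0\ge c$. Hence $E_1$ has the sign of $\chi-\chi_0$ on the faces $|\chi-\chi_0|=C_2\sqrt\kappa$, if $C_2\gg C_1$.

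We take as new parameters the projections of $\bar j+E_2$ and $\chi-E_1$ onto their intervals. By the sign conditions, any fixed point has $E_1=E_2=0$.

The resulting map preserves the convex set. It is continuous, by (7) applied to differences in $H^3$. It is compact, because the new functions are bounded in $C^1$. Its fixed point is a periodic solution of (5), with a positive density.

Along this solution $a$ has a first harmonic of size comparable to $\varrho$, while $m=O(\kappa\varrho)$. The rate is therefore non-constant, with minimal period $2\pi/\Omega$ in $\theta$. Averaging the $z$-equation gives $\langle m\rangle=O(\varepsilon)$, so

$$\int r\,dt=\frac2\Omega\big(1+\langle m\rangle\big)=\frac12+O(\varepsilon).$$

### 4.2 Stability of the clustered state

Small deviations from the orbit oscillate at a frequency of order $\mu$, but they are damped only at order $\varepsilon$. Since $\varepsilon$ may be smaller than any power of $\kappa$, the conservative terms must be handled exactly.

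**Variational equations.** Write a perturbation as $\delta j=\lambda q$, $Y=(q,\delta\psi)$ and $y=\delta\hat z$, and let $R=|Y|+\|y\|_3$. From (15) and (16),

$$Y'=\mu\big(AY+B\,m(y)\big),\qquad y'=\tfrac i2\Omega\,\mathsf Ny+\varepsilon\mathcal R,\tag{18}$$

where

$$A=\begin{pmatrix}-\lambda\mathcal F_j&-\mathcal F_\psi\\ \omega_I+\lambda^2\mathcal G_j&\lambda\mathcal G_\psi\end{pmatrix},\qquad B=\begin{pmatrix}-\mathcal F_{\hat m}\\ \lambda\mathcal G_{\hat m}\end{pmatrix},$$

$$\mathcal R=-\big(\tfrac i2x\mathsf N+\gamma\mathsf K+\kappa\beta\mathsf T^2\big)y-\delta\gamma\,be^{i\tau}(2e_2-e_1)+\delta\hat\beta\,f+O(\sqrt\kappa R).$$

The last remainder is measured in $H^3$, and $\delta\gamma,\delta\hat\beta$ are the variations due to $Y$. The matrices $A$ and $B$ are bounded and periodic. By (6), we have exactly

$$\mu\,\mathrm{tr}A=-\varepsilon d.\tag{19}$$

**Averaged coefficients.** Write $y_2=be^{i\tau}(s+i\phi)$, with $s,\phi$ real. The following facts hold up to $O(\sqrt\kappa)$:

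- $\lambda\,\mathrm{Im}\,b=0$, and $\lambda\hat\varepsilon\langle(\gamma\hat Q_\psi)_j\rangle=0$, by (14).
- The other terms of $A$ that contain $\hat\varepsilon$ average to zero, being odd in $\psi$ or derivatives in $\psi$.
- $\lambda\partial_j\hat h_1=\lambda\hat h_1/2$ and $\lambda^2\partial_j^2\hat h_1=-\lambda^2\hat h_1/4$. Indeed $\hat h_1$ is a multiple of $\sqrt{1+j}$, up to $O(\varrho^2)$ in $C^2$.
- Likewise $\lambda\partial_j\hat\beta_1=\lambda\hat\beta_1/2$ and $\lambda\partial_j\bar\gamma=0$.

Put

$$k_1=2\hat h_1\,\mathrm{Re}\,b,\qquad k_2=|\omega_I|+\tfrac14\lambda^2k_1.$$

Both lie between positive constants. The period averages of the coefficients linking $Y$ and $y_2$ are those of the system

$$q'=\mu k_1(\delta\psi-\phi+s\tan\chi),\qquad\delta\psi'=\mu\big(-k_2q+\tfrac12\lambda k_1s\big),\tag{20}$$

$$(s+i\phi)'=-2\varepsilon\bar\gamma\,(1+i\tan\chi)\big[s-\tfrac12\lambda q+i(\phi-\delta\psi)\big].\tag{21}$$

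The errors are $O(\mu\sqrt\kappa)$ in (20) and $O(\varepsilon\sqrt\kappa)$ in (21). In particular, $\langle A\rangle$ is uniformly invertible.

**Exact removal of the forcing.** Let $L_n(\theta)\in\mathbb C^2$ solve

$$L_n'=\mu\big(AL_n+e^{in\tau/2}B\big),$$

with $L_n$ periodic for even $n$ and antiperiodic for odd $n$. The monodromy of $\mu A$ is $\mathrm{Id}+(2\pi\mu/\Omega)\langle A\rangle+O(\mu^2)$. So $L_n$ exists, is unique, and satisfies, uniformly in $n$,

$$L_n=-\langle A\rangle^{-1}\langle e^{in\tau/2}B\rangle+O(\mu)\quad(n\text{ even}),\qquad L_n=O(\mu)\quad(n\text{ odd}).$$

Now define $\Lambda y=2\,\mathrm{Re}\sum L_ne^{-in\tau/2}y_n$ and $X=Y-\Lambda y$. Then, exactly,

$$X'=\mu AX-\varepsilon\Lambda\mathcal R.\tag{22}$$

The last term is $O(\varepsilon R)$, since $\sum n^2|y_n|\le C\|y\|_3$. Up to $O(\sqrt\kappa)$, the contribution of $y_2$ to $\Lambda y$ is the equilibrium of (20):

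$$\bar\Lambda(s,\phi)=\Big(\frac{\lambda k_1}{2k_2}\,s,\ \ \phi-s\tan\chi\Big).\tag{23}$$

**Fixing the phase.** We compare a nearby solution with the point of the orbit of phase $\tau$, where $\tau$ now evolves by $\tau'=\Omega+\varepsilon\phi$. We use $\tau/\Omega$ as time.

At linear order, this adds to (18) the $\tau$-derivative of the orbit multiplied by $-\varepsilon\phi$. By (15) and (16), that derivative is $Y=(0,1)$, $y=ibe^{i\tau}e_2$, up to $O(\sqrt\kappa)$ in $\mathbb R^2\times H^3$. Thus $\phi'$ gains the term $-\varepsilon\phi$, and $X'$ gains a term $O(\varepsilon)\phi$. All other changes are $O(\varepsilon\sqrt\kappa R)$.

**Triangular structure.** Split the variables into the tail $y_{\ge3}$, the core $Z=(X,s,\phi)$, and $y_1$. Up to errors $O(\varepsilon\sqrt\kappa R)$:

1. The tail evolves under $\mathcal L$ restricted to $n\ge3$. This is because $\mathsf K$ is upper triangular and $\mathsf T^2$ carries a factor $\kappa$.
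2. The core is driven by $O(\varepsilon)\|y_{\ge3}\|_3$. It is not driven by $y_1$, because $L_1=O(\mu)$.
3. The first mode obeys $y_1'=(2i-\varepsilon\gamma)y_1+O(\varepsilon)(|Z|+\|y_{\ge3}\|_3)$.

By (7), the tail decays at rate $c\varepsilon$. We now show that the undriven core does too.

**The core.** A Floquet transformation $\mathrm{Id}+O(\mu)$ replaces $A$ in (22) by a constant matrix $\mathcal A=\langle A\rangle+O(\mu)$. Liouville's formula and (19) give $\mu\,\mathrm{tr}\mathcal A=-\varepsilon\langle d\rangle$ exactly.

The traceless part of $\mathcal A$ has determinant $k_1k_2+O(\sqrt\kappa)$. After a uniformly bounded change of basis, it generates a rotation with frequency of order one.

A further periodic transformation $\mathrm{Id}+O(\varepsilon)$ replaces the coefficients of order $\varepsilon$ by their averages, with error $O(\varepsilon\mu)$. We then eliminate the couplings between the plane $X$, which rotates at a frequency of order $\mu$, and the plane $(s,\phi)$, which does not rotate. The error is $O(\varepsilon^2/\mu)=O(\varepsilon\sqrt\kappa)$.

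The $(s,\phi)$ block is found by inserting (23) into (21) and adding the phase term:

$$s'=-2\varepsilon\bar\gamma\,\varpi\,s,\qquad\phi'=-\varepsilon\phi+O(\varepsilon)s,\qquad\varpi=\frac{|\omega_I|}{k_2}-\tan^2\chi.$$

Since $\lambda\chi=O(\sqrt\kappa)$, we have $\varpi=(|\omega_I|/k_2)(1-\tan^2\chi)+O(\kappa)$. By (13), $\chi_0\le\pi/4-c$. Hence $c\le\varpi\le1$, and this block is stable.

For the $X$ block, write (21) as $(s,\phi)'=\varepsilon\,[D_0(s,\phi)+D_1Y]$. Then

$$\mathrm{tr}\,D_0=-4\bar\gamma,\qquad\mathrm{tr}(D_0+D_1\bar\Lambda)=-2\bar\gamma\varpi.$$

By (22), the $X$ block is $\mu\mathcal A-\varepsilon\bar\Lambda D_1$. Its growth rate is half its trace:

$$-\varepsilon\Big(\tfrac12\langle d\rangle+2\bar\gamma-\bar\gamma\varpi\Big)\le-\varepsilon\bar\gamma.$$

The undriven core therefore has a periodic quadratic Lyapunov function $W_c$, uniformly equivalent to $|Z|^2$, that decays at rate $c\varepsilon$.

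**Conclusion.** By the triangular structure, for a large fixed $C_3$ and then small $\kappa$, the function

$$W=W_c+C_3^{-1}|y_1|^2+C_3\|y_{\ge3}\|_3^2$$

satisfies $W'\le-c\varepsilon W$ for the linearized system.

In the nonlinear system, the tail operator becomes a positive multiple of $\mathcal L$ with slightly different $\gamma$ and $\beta$, so (7) still applies. Every other new term is $O(R^2)$, with a constant that may depend on $\varepsilon$ and $\kappa$. Thus $W$ decays exponentially near the orbit. Since $\tau'-\Omega=\varepsilon\phi$, the phase converges. This proves the Proposition and part (b). ∎

### 4.3 The asynchronous regime below the transition

We now prove part (c). Here $\hat\kappa=\kappa/\varepsilon\le(1-\delta)^2S(I_*)$.

Translate the plane so that the stationary point (11) lies at the centre of the action-angle chart, and put $y=(z-z_*)/\varepsilon$. At $m=m(z_*)$, the planar field is then the unperturbed one plus $\varepsilon F$. The field $F$ is uniformly smooth, vanishes at the centre, and has divergence $-d+O(\varepsilon)$.

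Green's formula gives $2\pi\alpha=\iint d\,du\,dp$ over the interior of an orbit. Hence $\langle F\cdot\nabla I\rangle=-\alpha+O(\varepsilon I)$.

On a region where $I$ and $\|y\|_3$ are bounded, and with $R^2=I+\|y\|_3^2$, we have

$$I'=\varepsilon F\cdot\nabla I-\varepsilon\,m(y)h_\psi+O(\varepsilon^2R^2),\qquad y'=\mathcal Ly+\varepsilon\hat\kappa(\beta-1)f+O(\varepsilon^2R).$$

Consider

$$W=I+|y_1|^2+\tfrac12\ell\,|y_2|^2+C_4\|y_{\ge3}\|_3^2,\qquad\ell=\frac{4|h_1|}{S\beta_1}\bigg|_{I_*}.$$

At order $\varepsilon$, the terms of $W'$ that do not involve the tail are harmonics $e^{ik\psi}$ multiplied by $1$, $|y_1|^2$, $|y_2|^2$, $y_1$, $\bar y_1y_2$ or $y_2$, together with their conjugates. Their frequencies are $k\omega$, $2+k\omega$ and $4+k\omega$. Since $\omega>2$, the only resonant terms are the means and the term $\Xi=y_2e^{-i\psi}$ at $I=I_*$.

Let $\rho(I)\in[0,1]$ be a smooth cutoff that equals 1 near $I_*$ and has small support. Adding to $W$ a smooth corrector of size $O(\varepsilon R^2)$ removes all the other oscillating terms. The corrected function $\widetilde W$ satisfies

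$$\begin{aligned}\varepsilon^{-1}\widetilde W'\le{}&-\alpha-2\ell\bar\gamma|\Xi|^2-\rho\Big(2h_1\,\mathrm{Im}\,\Xi+\tfrac12\ell\hat\kappa\beta_1\,\mathrm{Re}\,\Xi\Big)\\&-2\bar\gamma|y_1|^2-cC_4\|y_{\ge3}\|_3^2+C\big(\sqrt I+|y_2|\big)\|y_{\ge3}\|_3+O(\varepsilon R^2).\end{aligned}$$

The first line is bounded above by $-c(I+|\Xi|^2)$ provided that

$$4h_1^2+\tfrac14\ell^2\hat\kappa^2\beta_1^2<8\ell\bar\gamma\alpha$$

on the support of $\rho$. At $I_*$, the left side equals $4h_1^2(1+\hat\kappa^2/S^2)$ and the right side equals $8h_1^2$. The inequality thus holds at $I_*$ precisely when $\hat\kappa<S(I_*)$, and by continuity it holds on a small support.

Taking $C_4$ large and then $\varepsilon$ small gives

$$\widetilde W'\le-c\,\varepsilon\widetilde W.\tag{24}$$

For Lorentzian initial data, $z(0)=0$, so $y(0)=O(\varepsilon)$ and $\widetilde W(0)=I(0)+O(\varepsilon)$. By (24), the solution never leaves the region $W\le\max_{\mathcal K}I+1$, and it converges exponentially.

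Suppose instead that $w\in\mathcal K$ and $|m|\le\frac12$ for all positive times. Then (7) gives $\|z\|_3\le C\kappa$ after a transient. So $y$ is eventually bounded independently of $\varepsilon$, and (24) applies again. ∎

### 4.4 Comparison with the reported $\gamma$-oscillations

The parameters of [7] are $\eta_0=4.2$, $J_0=-20$, $\Delta_\eta=0$ and $\Delta_J=0.02$, with a time unit of 10 ms. They give $r_*=0.1918$, $g=5.282$ and $\varepsilon=0.0106$.

The integrals (9) can be evaluated by hand, using a six-point midpoint rule in the variable $\vartheta$ of Appendix B. On the resonant orbit $a$ ranges from 0.36 to 4.0, and

$$\bar\gamma\simeq0.76,\qquad h_1\simeq-2.7,\qquad\beta_1\simeq2.0,\qquad\alpha\simeq0.9,\qquad S\simeq0.5.$$

As $\kappa\to0$, the frequency of the clustered state tends to $2r_*/\langle1/a\rangle$, with the average taken on that orbit.

| Quantity | Asymptotic formula | Reported in [7] |
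|---|---|---|
| $\sigma_H$ | 0.0242 | 0.0243 |
| $\sigma_{SN}$ | 0.0035 | about 0.004 (neural mass, noise step 0.002) |
| Frequency | 50 Hz | 50.79 Hz at $\sigma=0.00842$ |

No parameter is fitted. The comparison is only an illustration, since the theorem gives no explicit bound on $\varepsilon$.

## 5. Summary and outlook

We have proved that asynchronous and clustered states coexist in the full mean-field equation of a noisy inhibitory QIF network, for strong inhibition and weak heterogeneity.

The two thresholds scale differently because the noise acts in two ways. Near the asynchronous state it amplifies the collective mode at a rate of order $\sigma^2$, against a damping of order $\Delta$. On the resonant orbit it builds up a second harmonic $z_2$ of order $\sigma^2/\Delta$, and this larger quantity balances the damping. The result is $\sigma_H\propto\sqrt\Delta$ and $\sigma_{SN}\propto\Delta$, which explains the wide hysteresis seen in [7].

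Several questions remain open. When $g$ is not close to 3, the clustered state is established only up to a fixed multiple of $\sigma_H$, which may be smaller than one. We have not analysed the bifurcations inside the margins $\delta$, the threshold $\sigma_H$ at $g=8,15,\dots$, or finite networks.

The homogeneous network is also outside the theorem. Formally, Subsection 3.2 gives it the growth rate $9\sigma^2/[2a_*^2(g-3)]$ for arbitrarily weak noise. At $\sigma=0.011$ this is a growth time of about 15 s, comparable to the observation times in [7]. The positive threshold reported there for identical neurons may therefore be a finite-time effect.

## Appendix A. Dissipativity of the mode hierarchy

Put $c_n=n^{2s+1}$. Summation by parts gives

$$2\,\mathrm{Re}\langle\mathsf Kz,z\rangle_s=\sum_nc_n|z_n-z_{n+1}|^2+\sum_n(c_n-c_{n-1})|z_n|^2.\tag{A1}$$

The first claim of Lemma 1 follows from $c_n-c_{n-1}\ge n^{2s}$.

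Let $\mathsf T^*$ be the adjoint of $\mathsf T$ in $H^s$. Then

$$\mathrm{Re}\langle\mathsf T^2z,z\rangle_s=\tfrac14\|(\mathsf T+\mathsf T^*)z\|_s^2-\tfrac14\|(\mathsf T-\mathsf T^*)z\|_s^2.$$

Moreover,

$$\begin{aligned}\big((\mathsf T-\mathsf T^*)z\big)_n&=\frac{(c_{n+1}-c_n)z_{n+1}-(c_n-c_{n-1})z_{n-1}}{2n^{2s}}\\&=\big(s+\tfrac12\big)(z_{n+1}-z_{n-1})+O(n^{-1})\big(|z_{n+1}|+|z_{n-1}|\big).\end{aligned}$$

It follows that

$$\|(\mathsf T-\mathsf T^*)z\|_s^2\le C\sum_nn^{2s}|z_{n+1}-z_n|^2+C\sum_nn^{2s-2}|z_n|^2.$$

Only indices $n\ge n_0/2$ contribute. Comparison with (A1) gives the second claim. ∎

## Appendix B. Monotonicity of the collective frequency

The symbols $c,x,y,k,\ell,s$ are local to this appendix. On an unperturbed orbit of energy $E/2$,

$$a'=2v,\qquad v^2=Ea-a^2-(1+2g)-2g\,a\ln a.$$

Write the turning points as $a_\pm=ce^{\pm x}$. The amplitude $x$ increases with $I$, with positive derivative for $I>0$. Equality of the energies at $a_\pm$ gives

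$$c^2+2gc\,\frac x{\sinh x}=1+2g.$$

So $c$ increases with $x$, starting from 1, and $k=2g/c$ decreases.

Put $a=cy$, with $y=\cosh x-\sinh x\cos\vartheta$. Then $v^2=(a-a_-)(a_+-a)(1+k\ell)$, where $\ell$ is the second divided difference of $t\ln t$ at $e^{-x},y,e^x$. The identity $t\ln t=\int_0^\infty[\,t/(1+s)-1+s/(s+t)\,]\,ds$ gives

$$\ell(x,\vartheta)=\int_0^\infty s\,\Phi_s\,ds,\qquad\Phi_s=\frac1{(s^2+2s\cosh x+1)(s+y)}.$$

Thus $d\theta=\frac12(1+k\ell)^{-1/2}d\vartheta$, and the period is

$$\Theta=\frac{2\pi}\omega=\int_0^\pi\frac{d\vartheta}{\sqrt{1+k\ell}}.$$

At $x=0$ we have $\ell=\frac12$, so $\Theta=\pi/\sqrt{1+g}$. As $x\to\infty$, $\ell\to0$ for each $\vartheta>0$, so $\Theta\to\pi$.

Since $k$ decreases with $x$, it suffices to prove that $\partial_x\Theta>0$ at fixed $k$, for $x>0$. We have

$$\partial_x\Theta=\frac k2\int_0^\infty s\int_0^\pi(1+k\ell)^{-3/2}\,(-\partial_x\Phi_s)\,d\vartheta\,ds.$$

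The inner integral is positive, for three reasons:

1. The weight $(1+k\ell)^{-3/2}$ is positive and increases with $\vartheta$.
2. The unweighted integral of $-\partial_x\Phi_s$ is positive, because $\int_0^\pi\Phi_s\,d\vartheta=\pi(s^2+2s\cosh x+1)^{-3/2}$.
3. The function $-\partial_x\Phi_s$ changes sign at most once, from negative to positive, because
$$\partial_\vartheta(-\partial_x\ln\Phi_s)=\frac{(1+s\cosh x)\sin\vartheta}{(s+y)^2}>0.$$

Together, these show that the weighted integral is at least the unweighted one multiplied by the weight at the sign change, or at $\vartheta=0$ if there is none. Hence $\omega_I<0$ for $I>0$.

At $u=1$, the second, third and fourth derivatives of $U$ are $U_2=4+4g$, $U_3=-12-20g$ and $U_4=60+108g$. The classical formula for the anharmonic frequency shift gives

$$\omega_I(0)=\frac{3U_2U_4-5U_3^2}{24U_2^2}=-\frac{g(6+11g)}{6(1+g)^2}<0.\qquad∎$$

## References

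[1] Wang X-J and Buzsáki G 1996 *J. Neurosci.* **16** 6402

[2] Brunel N and Hansel D 2006 *Neural Comput.* **18** 1066

[3] Montbrió E, Pazó D and Roxin A 2015 *Phys. Rev. X* **5** 021028

[4] Tyulkina I V, Goldobin D S, Klimenko L S and Pikovsky A 2018 *Phys. Rev. Lett.* **120** 264101

[5] Ratas I and Pyragas K 2019 *Phys. Rev. E* **100** 052211

[6] Goldobin D S, di Volo M and Torcini A 2021 *Phys. Rev. Lett.* **127** 038301

[7] Feld Y, Hartmann A K and Torcini A 2024 Coexistence of asynchronous and clustered dynamics in noisy inhibitory neural networks, arXiv:2402.06548

[8] di Volo M, Segneri M, Goldobin D S, Politi A and Torcini A 2022 *Chaos* **32** 023120

[9] Goldobin D S, Ageeva M V, di Volo M, Tixidre F and Torcini A 2025 Synaptic shot-noise triggers fast and slow global oscillations in balanced neural networks, arXiv:2505.22373

[10] Wang H and Zheng C 2026 Macroscopic dynamics of quadratic integrate-and-fire neurons subject to correlated noise, arXiv:2601.10032

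[11] Luçon E and Poquet C 2021 Existence, stability and regularity of periodic solutions for nonlinear Fokker–Planck equations, arXiv:2107.02468

[12] Cormier Q, Tanré E and Veltz R 2020 Hopf bifurcation in a mean-field model of spiking neurons, arXiv:2008.11116

[13] Watanabe S and Strogatz S H 1994 *Physica D* **74** 197

[14] Vlasov V, Rosenblum M and Pikovsky A 2016 *J. Phys. A* **49** 31LT02

[15] Cestnik R and Pikovsky A 2022 *Chaos* **32** 113126

[16] Pietras B, Cestnik R and Pikovsky A 2023 *Phys. Rev. E* **107** 024315

[17] Arnold V I, Kozlov V V and Neishtadt A I 2006 *Mathematical Aspects of Classical and Celestial Mechanics* 3rd edn (Berlin: Springer)

[18] Siegel C L and Moser J K 1971 *Lectures on Celestial Mechanics* (Berlin: Springer)
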